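\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\A}{\mathbb A}
\newcommand{\Sg}{\Sigma}
\newcommand{\cH}{\mathcal H}
\newcommand{\bd}{\partial}
\newcommand{\x}{\times}
\newcommand{\e}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[The full Donaldson series of a connected sum]
{The full Donaldson series of a connected sum along a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a formula for the whole Donaldson series of the connected sum of two
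$4$-manifolds along a surface $\Sg$ of any genus $g\ge2$ and any
self-intersection. It determines the coefficient of each basic class, with no
summation over rim tori. For $g\ge 3$ we find basic classes with
$|\kappa\cdot\Sg|<2g-2$, which answers a question of Mu\~noz.
\end{abstract}

\maketitle

\section{Notations and facts}
\label{sec:facts}

Let $X$ be the connected sum of two $4$-manifolds along a surface $\Sg$ of
genus $g$ and square zero which represents an odd class. For $g=2$,
Mu\~noz~\cite{M1} computed certain sums of coefficients of basic classes of $X$.
He later extended this to every genus~\cite{M3}, and proved that $X$ is of simple
type when the summands have $b_1=0$~\cite{M5}. These formulae add together basic
classes which differ by rim tori, as do their Seiberg--Witten and
Ozsv\'ath--Szab\'o counterparts~\cite{MW,JM}. In those two theories, rim tori are
retained by the relative invariant of~\cite{FS2} and by the abstract pairing
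theorem of~\cite{JM}.

To our knowledge, a formula for the individual Donaldson coefficients has been
available only for $g\le 2$; see~\cite[Theorem 10]{M2}. In higher genus,
\cite[Remark 14]{M3} asks whether basic classes with $|\kappa\cdot\Sg|<2g-2$ exist
at all. We go beyond these results in three respects:
\begin{itemize}
\item We determine every coefficient, in every genus, from the series of the
closed manifolds obtained by gluing explicit caps to the two halves of $X$.
\item The surfaces may have any self-intersection, and for simply connected
summands they need not represent odd classes.
\item Basic classes with $|\kappa\cdot\Sg|<2g-2$ exist for all $g\ge3$. Their
cancellation in the theorems of~\cite{M1,M3} holds to one order more than was
known, and in general no further.
\end{itemize}

All manifolds are smooth, connected and oriented, and homology has complex
coefficients unless otherwise stated. For a closed $4$-manifold $M$ with $b^+>1$
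and a homology orientation, $D^w_M$ is the Donaldson invariant on
$\A(M)=\operatorname{Sym}^*(H_0\oplus H_2)\otimes\Lambda^*H_1$. The point class is
$x$, the intersection form is $Q$, and $\DD^w_M(z)=D^w_M((1+\frac x2)z)$. Simple
type means that $x^2-4$ annihilates $D^w_M$.

Suppose that $b_1(M)=0$. Then simple type does not depend on $w$. If $b^+$ is
odd, $D^w_M(\alpha^dx^r)$ vanishes for $\alpha\in H_2(M)$ unless
$d+2r\equiv d_0\pmod 4$, where $d_0=-w^2-\frac32(1+b^+)$. If $b^+$ is even, all
invariants vanish, and we count $M$ as being of simple type.

\begin{thm}[\cite{KM}]
\label{thm:KM}
Let $M$ have $b_1=0$ and $b^+>1$. If $M$ is of simple type, there is a finite sum
$P_M=\sum a_Ke^K$ over characteristic classes (the basic classes, taken modulo
torsion) such that, for all $w$,
\begin{equation}
\label{eq:KM}
\DD^w_M(e^\alpha)=e^{Q(\alpha)/2}\sum(-1)^{\frac{K\cdot w+w^2}2}a_Ke^{K\cdot\alpha}
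=i^{w^2}e^{Q(\alpha)/2}P_M\bigl(\alpha+\tfrac{\pi i}2w\bigr).
\end{equation}
An embedded surface $F$ of square zero and genus $h\ge1$ has $|K\cdot F|\le2h-2$.
If $M$ contains a torus $R$ of square zero and a $(-2)$-sphere $S$ which meet
transversely in one point, then $M$ is of simple type.
\end{thm}

In the last situation $R$ and $R+S$ are represented by tori of square zero, so
the basic classes vanish on $S$. The elliptic surface $E(m)$, $m\ge2$, with fibre
$T$, is of simple type and has $P_{E(m)}=\pm\sinh^{m-2}T$~\cite{KM}.

For a connected sum $X=X_1\cup X_2$ of $\bar X_1$ and $\bar X_2$ along a surface of
square zero, let $\cH\subset H_2(X)$ consist of the classes $D=D_1+D_2$ for which
$\bd D_1$ is a multiple of the meridian. Capping $D_i$ with normal discs gives
$\bar D_i\in H_2(\bar X_i)$. In terms of $P$, the known formulae read as follows.

\begin{thm}[{\cite[Theorem 9, Remark 12]{M3}, \cite{M2,MSz}}]
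\label{thm:old}
Let $\bar X_1,\bar X_2$ and $X$ be of simple type, with $b_1=0$ and $b^+>1$ odd, and
let $\Sg$ be odd in both summands. Write $P_{\bar X_1}=\sum a_Ke^K$ and
$P_{\bar X_2}=\sum b_Le^L$, and let $D\in\cH$. For $g=1$,
$$P_X(D)=\pm P_{\bar X_1}(\bar D_1)P_{\bar X_2}(\bar D_2)\sinh^2(\Sg\cdot D).$$
For $g\ge2$,
$$P_X(D)=\pm2^{7g-9}\sum_{\eta=\pm1}\eta^{g-1}
\sum_{K\cdot\Sg=L\cdot\Sg=\eta(2g-2)}a_Kb_L\,
e^{K\cdot\bar D_1+L\cdot\bar D_2+2\eta\Sg\cdot D}.$$
\end{thm}

We also need the gluing theory. Let $Y$ be a closed $3$-manifold with two embedded
loops $\omega$ and $\delta$. We assume that $\omega$ is \emph{odd}, meaning that it
has odd intersection with some class in $H_2(Y;\Z)$. A \emph{left piece} is a
compact $4$-manifold $Z$ with $\bd Z=Y$, together with integral $2$-chains $w$ and
$D$ bounded by $\omega$ and $\delta$, and one of the two coherent orientations of
its moduli spaces. A \emph{right piece} has the opposite boundary data. The union
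of a left and a right piece inherits classes $w$, $D$ and a homology orientation.

Let $CF$ be the $\Z/8$-graded Floer complex of the $U(2)$-bundle with $c_1$ dual
to $\omega$, for the determinant one gauge group. It is generated by the critical
points of a perturbed Chern--Simons functional.

\begin{thm}[{\cite{BD}; see also \cite[\S3]{M5}, \cite[\S6.3]{DX}}]
\label{thm:FF}
There is a $\C[[t]]$-linear differential $\bd=\bd_0+t\bd_1+\cdots$ on $CF[[t]]$,
where $\bd_0$ is the Floer differential and $\bd_1$ induces $\pm\mu(\delta)$ on Floer
homology. Its homology is the Fukaya--Floer group $HFF(Y,\delta)$. A left piece
$Z$ and $z\in\A(Z)[t]$ give a class $\phi(Z,z)\in HFF(Y,\delta)$, which reduces modulo
$t$ to the usual relative invariant. A right piece gives a class in the homology
of the dual complex. If $b^+(Z\cup Z')>1$, then
$$\langle\phi(Z,z),\phi(Z',z')\rangle=D^w_{Z\cup Z'}(zz'e^{tD}).$$
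\end{thm}

\section{Statement of results}
\label{sec:results}

Let $\bar X_1,\bar X_2$ be closed $4$-manifolds with $b_1=0$. Let
$\Sg_i\subset\bar X_i$ be surfaces of the same genus $g\ge2$, representing
non-torsion classes, with $\Sg_1^2=-\Sg_2^2$. Let $X_i$ be the complement of an open
tubular neighbourhood of $\Sg_i$. Then $Y=\bd X_1$ is a circle bundle over a surface
$\Sg$ of genus $g$, and we call its Euler number $n$. Any bundle identification of
$\bd X_2$ with $-Y$ gives a connected sum $X=X_1\cup_YX_2$. A \emph{vertical torus}
(or rim torus) is the preimage in $Y$ of a simple closed curve in $\Sg$.

Our only further hypothesis is
\begin{equation}
\tag{O}
\text{some $w\in H^2(X;\Z)$ is odd on some class of $H_2(Y;\Z)$.}
\end{equation}
We check in section~\ref{sec:main} that (O) holds in each of these cases:
\begin{itemize}
\item $n=0$ and both $\Sg_i$ are odd, which is the setting of~\cite{M1,M2,M3};
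\item both groups $H_1(\bar X_i;\Z)$ have odd order, for example when they vanish.
\end{itemize}

For each of the $4^{g-1}$ words $I=(I_1,\dots,I_{g-1})$ in the letters $+,-,s,s'$ we
shall construct simply connected caps $U_I$ and $V_I$, with $\bd U_I=Y=-\bd V_I$.
They depend only on $g$ and $n$, and are made of pieces of elliptic surfaces and
of the K3 surface blown up twice. Put $\e_j=\pm1$ if $I_j=\pm$, and $\e_j=0$
otherwise. The construction also provides:
\begin{itemize}
\item vertical tori $T,T_1,\dots,T_{g-1}\subset Y$ over disjoint non-separating
curves;
\item disjoint surfaces $F_1,\dots,F_{g-1}$ of genus $2$ and square zero in each cap;
\item a class $K_j\in H^2(U_I\cup V_I)$ for each $j$ with $\e_j\ne0$.
\end{itemize}
If $M$ is $X_1\cup V_I$ or $U_I\cup X_2$, let $P^I_M$ be the part of $P_M$ formed by the
basic classes with $K\cdot F_j=2\e_j$ for all $j$. Put $m=0$ if $n=0$, and $m=|n|+1$
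otherwise. Define a function on $H_2(U_I\cup V_I)$ by
$$\Delta_I=(\sinh T)^{2g-4+m}\prod_{\e_j\ne0}2e^{\e_jK_j}
\prod_{\e_j=0}\bigl(\sinh T\,\sinh T_j\bigr).$$

\begin{thm}
\label{thm:main}
Assume \textup{(O)}. Then $X$, $X_1\cup V_I$ and $U_I\cup X_2$ have $b_1=0$ and $b^+>1$
and are of simple type. Write an arbitrary class of $H_2(X)$ as $D_1+D_2$, with
$D_i$ a chain in $X_i$. Choose any chains $D_I$ in $U_I$ and $D_I'$ in $V_I$ with
$\bd D_I=\bd D_1=-\bd D_I'$. Then
\begin{equation}
\label{eq:main}
P_X(D_1+D_2)=\sum_I
\frac{P^I_{X_1\cup V_I}(D_1+D_I')\;P^I_{U_I\cup X_2}(D_I+D_2)}{\Delta_I(D_I+D_I')}
\end{equation}
as meromorphic functions. The homology orientations are induced from the pieces,
as specified in section~\ref{sec:main}.
\end{thm}

Since $D_1+D_2$ is arbitrary, \eqref{eq:main} determines every basic class of $X$
and its coefficient. Nothing is assumed about $b^+(\bar X_i)$, or about $\bar X_i$
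being of simple type. No term can be omitted: for $X_1=U_I$ and $X_2=V_I$ the term
indexed by $I$ is the only non-zero one.

\begin{cor}
\label{cor:levels}
Let $n=0$. The part of $P_X$ with $\kappa\cdot\Sg=2k$ is the sum of the
$\binom{2g-2}{g-1+k}$ terms of \eqref{eq:main} with $\sum\e_j=k$. In particular, for
$\kappa\cdot\Sg=\pm(2g-2)$ it is a single product.
\end{cor}

When $g=2$, $n=0$ and $b^+(\bar X_1)$ is odd, the terms $I=s,s'$ vanish, because then
$b^+(X_1\cup V_I)=b^+(\bar X_1)+5$ is even. The other two terms give
\cite[Theorem 10]{M2}, and there is no basic class with $\kappa\cdot\Sg=0$. Higher
genus is different.

\begin{cor}
\label{cor:ex}
There are simply connected manifolds $\bar X$ of simple type, each containing a
primitive surface $\Sg$ of genus $g$ and square zero, as follows.
\begin{enumerate}
\item[(a)] For every $g\ge3$, there is one with $b^+=4g-5$ such that a connected
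sum $\bar X\#_\Sg\bar X$ has basic classes with $\kappa\cdot\Sg=2k$ for all
$|k|\le g-1$ with $k\equiv g-1\pmod2$.
\item[(b)] For every odd $g\ge3$, there is one with $b^+=3g-4$ such that the
invariants of $\bar X\#_\Sg\bar X$ vanish for one identification and do not vanish
for another.
\end{enumerate}
\end{cor}

Part (a) answers the question in~\cite[Remark 14]{M3}. Part (b) shows that the
series of the capped manifolds in Theorem~\ref{thm:main} cannot be replaced by
those of the $\bar X_i$.

Our last result strengthens the vanishing statement in the main theorems
of~\cite{M1,M3}.

\begin{thm}
\label{thm:moment}
Let $\bar X_i$ be of simple type, with $b_1=0$ and $b^+>1$ odd, and let $n=0$. Let
$w\in H^2(X;\Z)$ agree on each $X_i$ with a class of $\bar X_i$ which is odd on
$\Sg_i$. Write $\DD_X^w=e^{Q/2}\sum c_\kappa e^\kappa$. Fix a class $\kappa_0$ with
$|\kappa_0\cdot\Sg|<2g-2$, and let $\kappa$ run over the basic classes which agree
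with $\kappa_0$ on $H_2(X_1)$ and $H_2(X_2)$. Then
$$\sum c_\kappa=0\qquad\text{and}\qquad\sum c_\kappa\,\kappa=0.$$
The next sum, $\sum c_\kappa\,\kappa\otimes\kappa$, can be non-zero when $g=3$.
\end{thm}

The idea of detecting a relative invariant by gluing on a fixed cap comes
from~\cite{M2}. To carry it out in general, we bound the rank of the
Fukaya--Floer group and then construct caps which attain the bound and pair
diagonally.

\section{The Fukaya--Floer groups of a circle bundle}
\label{sec:rank}

In this section $Y$ is a circle bundle of Euler number $n$ over a surface $\Sg$ of
genus $g\ge2$, or else $Y=T^3$ and $g=1$. We fix an odd loop $\omega$ and put
$$H=HFF(Y,\delta)\otimes_{\C[[t]]}\C((t)),\qquad N=4^{g-1}.$$

\begin{prop}
\label{prop:rank}
If $\delta$ has non-zero image in $H_1(\Sg)$, then $\dim H\le2N$.
\end{prop}

\begin{proof}
Suppose first that $\omega$ is odd on a vertical torus. This case will not use the
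hypothesis on $\delta$. It therefore covers $Y=T^3$, after a change of fibration.

Choose standard generators $\xi_l,\eta_l$ of $\pi_1(\Sg)$ so that $\omega$ is odd on
the torus over $\eta_1$ and even on the tori over the others. Let $h$ be the fibre.
The unperturbed critical points are the conjugacy classes of tuples of unit
quaternions $(h,\xi_l,\eta_l)$ such that $h$ anticommutes with $\eta_1$, commutes with
the other generators, and
$$\prod[\xi_l,\eta_l]=\pm h^n,$$
with a sign fixed by $\omega$. A unique element of $SO(3)$ conjugates $(h,\eta_1)$ to
$(\mathbf i,\mathbf j)$. The other generators then lie in $U(1)$, and the last
relation becomes $\xi_1^2=\pm\mathbf i^n$. So the critical set consists of two tori
of dimension $2g-2$.

At a critical point the adjoint local system is the sum of a line and a plane. On
the plane $h$ acts as $-1$, so the plane has no cohomology. The line is pulled
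back from a non-trivial real line bundle on $\Sg$, so by the Gysin sequence its
$H^1$ has dimension $2g-2$. Thus both tori are non-degenerate in the sense of Bott.
Take a small holonomy perturbation whose restriction to the tori is a Morse
function with the least possible number of critical points (see~\cite{Don} for
these perturbations). Then $CF$ has $2\cdot2^{2g-2}$ generators, and the bound
follows.

Suppose now that $\omega$ is even on all vertical tori. These generate $H_2(Y;\Z)$ if
$n\ne0$. So $n=0$, and $\omega$ is homologous to the fibre modulo $2$. This case is
computed in~\cite[\S6]{M5}, but the bound has a short proof. By the $t$-adic
spectral sequence, $\dim H$ is at most the dimension of the homology of
$\mu(\delta)$ acting on Floer homology. Our Floer homology is two copies of the
$\Z/4$-graded ring $HF_g$ of~\cite{M4}. That ring is spanned by relative invariants
of $\Sg\x D^2$, so the fibre acts as zero. It is filtered, with associated graded
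ring $H^*(\mathcal N_g)$, where $\mathcal N_g$ is the moduli space of stable rank
two bundles with fixed odd determinant. So it is enough to bound by $N$ the
dimension of the homology of $\mu(\gamma)$ on $H^*(\mathcal N_g)$, for $\gamma$ a
non-separating simple curve.

Thaddeus~\cite{Th} proved that the trace of the holonomy along a curve meeting
$\gamma$ once is a perfect Morse--Bott function on $\mathcal N_g$. Its critical
manifolds are a torus of dimension $2g-2$ and two bundles over $\mathcal N_{g-1}$,
whose fibre $SU(2)$ records the holonomy along $\gamma$. Perfection gives a
filtration of the module $H^*(\mathcal N_g)$ whose three quotients are the
cohomologies of these manifolds. The class $\mu(\gamma)$ is non-zero on the fibres
$SU(2)$, so by Leray--Hirsch it acts acyclically on two of the quotients. The third
has dimension $N$.
\end{proof}

In the next two lemmas, $X_1$ and $U_I$ are left pieces, $X_2$ and $V_I$ are right
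pieces, $X=X_1\cup X_2$, and $I$ runs over a set with $N$ elements.

\begin{lem}
\label{lem:dual}
Suppose that $\dim H\le2N$, and that all unions of a left and a right piece have
$b^+>1$. Suppose that every $U_I\cup V_J$ has $b_1=0$ and is of simple type. Let
$p_I\in\operatorname{Sym}^*(H_2(U_I))[t]$ and
$q_I\in\operatorname{Sym}^*(H_2(V_I))[t]$ be such that the matrix
$\DD^w_{U_I\cup V_J}(p_Iq_Je^{tD})$ is diagonal, with non-zero diagonal entries
$G_I(t)$. Then $D^w((x^2-4)zz'e^{tD})=0$ on every union, for all insertions $z,z'$
from its two pieces. Moreover, for $z_i\in\A(X_i)$,
\begin{equation}
\label{eq:dual}
\DD^w_X(z_1z_2e^{tD})=\sum_I
\frac{\DD^w_{X_1\cup V_I}(z_1q_Ie^{tD})\;\DD^w_{U_I\cup X_2}(p_Iz_2e^{tD})}{G_I(t)}.
\end{equation}
\end{lem}

\begin{proof}
Put $p_I^+=p_I$. Obtain $p_I^-$ from $p_I$ by multiplying $t$ by $i$ and each
two-dimensional class by $-i$. Define $q_I^\pm$ in the same way. The congruence
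$d+2r\equiv d_0\pmod 4$ shows that, on $U_I\cup V_J$ with $b^+$ odd,
$$D^w\bigl((1-\tfrac x2)p_I^-q_J^-e^{tD}\bigr)
=i^{-d_0}\,\DD^w(p_Iq_Je^{tD})\big|_{t\mapsto it}.$$
When $b^+$ is even the invariants vanish. Put
$$u_I^\pm=\phi\bigl(U_I,(1\pm\tfrac x2)p_I^\pm\bigr),\qquad
v_I^\pm=\phi\bigl(V_I,(1\pm\tfrac x2)q_I^\pm\bigr).$$
Since $x^2=4$ on $U_I\cup V_J$, the $2N\x2N$ matrix of pairings between these
elements is diagonal, with entries $2G_I(t)$ and $2i^{-d_0}G_I(it)$. So they are
bases of $H$ and of its dual, and for all $\phi_1,\phi_2$,
\begin{equation}
\label{eq:basis}
\langle\phi_1,\phi_2\rangle=\sum_{I,\pm}
\frac{\langle\phi_1,v_I^\pm\rangle\langle u_I^\pm,\phi_2\rangle}
{\langle u_I^\pm,v_I^\pm\rangle}.
\end{equation}

The class $\phi(V_I,(x^2-4)z')$ pairs to zero with every $u_J^\pm$, so it vanishes
over $\C((t))$. The point class can be moved from one piece to the other. Hence,
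for each of our left pieces $Z$, the class $\phi(Z,(x^2-4)z)$ pairs to zero with
every $v_I^\pm$, and it vanishes too. This proves the first claim.

Now take $\phi_1=\phi(X_1,(1+\frac x2)z_1)$ and $\phi_2=\phi(X_2,z_2)$
in~\eqref{eq:basis}. By the first claim, the terms with the minus sign vanish and
$(1+\frac x2)^2$ acts as $2(1+\frac x2)$. This gives~\eqref{eq:dual}.
\end{proof}

We next remove $w$ from the formula. Suppose that each $U_I$ and each $V_I$ contains
a (possibly empty) collection of disjoint surfaces of genus $2$ and square zero,
each labelled by one of $0,2,-2$. For a union $M$ of two pieces, let $P_M^\flat$ be
the part of $P_M$ formed by the basic classes whose value on every labelled
surface is its label.

\begin{lem}
\label{lem:P}
Suppose that all the pieces have $b_1=0$. Keep their chains $w$ fixed, and let
$\delta$ and the chains $D$ vary. Suppose that every $U_I\cup V_J$ is of simple type,
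and that $P^\flat_{U_I\cup V_J}\ne0$ exactly when $I=J$. Then all the unions have
$b_1=0$ and $b^+>1$ and are of simple type. For all complex chains with matching
boundaries,
$$P_X(D_1+D_2)=\sum_I\frac{P^\flat_{X_1\cup V_I}(D_1+D_I')\;
P^\flat_{U_I\cup X_2}(D_I+D_2)}{P^\flat_{U_I\cup V_I}(D_I+D_I')}$$
as meromorphic functions.
\end{lem}

\begin{proof}
By Mayer--Vietoris, each union $M$ has $b_1=0$, and $H_2(Y)$ injects into $H_2(M)$ as
an isotropic subspace. So $b^+(M)\ge b_1(Y)\ge2$.

A system of chains with matching boundaries, one in each piece, gives a class in
the second homology of each union. These tuples of classes form a
finite-dimensional vector space $\mathcal V$, spanned by the lattice of integral
systems. It contains the tuple $w$. It maps onto each $H_2(M)$, and onto $H_1(Y)$,
because every $1$-cycle of $Y$ bounds rationally in every piece.

Let $D$ be an integral system. After adding chains in $Y$, we may suppose that
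its boundary $\delta$ is an embedded loop. For $D$ outside a proper algebraic subset
of $\mathcal V$, Proposition~\ref{prop:rank} applies, and no $P^\flat_{U_I\cup V_I}$
vanishes identically on the line $tD+\frac{\pi i}2w$. Take such a $D$.

For a labelled surface $F$, let $p_F$ be the quadratic polynomial equal to $1$ at
its label and to $0$ at the other two numbers in $\{0,2,-2\}$. Let $p_I$ and $q_I$ be
the products of the elements $p_F(F-t\,D\cdot F)$ over the labelled surfaces of
$U_I$ and of $V_I$, respectively. The labelled surfaces span an isotropic subspace.
So, differentiating~\eqref{eq:KM}, inserting $p_F(F-t\,D\cdot F)$ multiplies the
term of a basic class $K$ by $p_F(K\cdot F)$. By adjunction,
$K\cdot F\in\{0,\pm2\}$. Thus on a union of simple type these insertions replace $P$
by $P^\flat$ in~\eqref{eq:KM}, and Lemma~\ref{lem:dual} applies.

Our systems $D$ are Zariski dense in $\mathcal V$. So the first part of that lemma
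shows that all the unions are of simple type. Substitute~\eqref{eq:KM}
in~\eqref{eq:dual}. Once $\delta$ and $\omega$ are framed, $D^2$ and $w^2$ are sums of
contributions from the two pieces. Hence the factors $i^{w^2}e^{Q/2}$ cancel, and we
obtain the required identity on the line $tD+\frac{\pi i}2w$.

After clearing denominators, the difference of the two sides is an entire function
on $\mathcal V$. Each of its homogeneous Taylor terms at $\frac{\pi i}2w$ vanishes on
a Zariski dense set. So the function is zero.
\end{proof}

\section{The case $g=1$}
\label{sec:g=1}

Let $E^o$ be the complement of a neighbourhood of a regular fibre in $E(1)$. It is
simply connected, and every orientation preserving diffeomorphism of its boundary
extends over it (see~\cite[\S8.3]{GS}). So the result of attaching $E^o$ to a
$3$-torus does not depend on the gluing map.

\begin{lem}
\label{lem:T3}
Let $Z$ and $Z'$ be simply connected, with boundaries $T^3$ and $-T^3$. Then
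$Z\cup Z'$, $Z\cup E^o$ and $E^o\cup Z'$ are of simple type. On chains with matching
boundaries, $P_{Z\cup Z'}=\pm P_{Z\cup E^o}P_{E^o\cup Z'}$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:P} with $N=1$, $U=V=E^o$ and any odd $\omega$. The denominator is
$P_{E(2)}=\pm1$.
\end{proof}

\begin{defn}
A \emph{marked pair} consists of simply connected manifolds $U$ and $V$, with
$\bd U=-\bd V$ a circle bundle, and a vertical torus $T=S^1\x a$ over a
non-separating curve $a$. We require each of the circles $S^1\x\mathrm{pt}$ and
$\mathrm{pt}\x a$ to bound an embedded disc in $U$, of self-intersection $-1$
relative to the framing given by $T$.
\end{defn}

Given two marked pairs, choose collars $T\x[-1,1]\subset\bd U$ and
$T'\x[-1,1]\subset\bd U'$. Identify them by $(\theta,y,r)\mapsto(\theta,y,-r)$, and call
the result $U\natural U'$. Define $V\natural V'$ in the same way. This amounts to
attaching the cobordism of Floer's excision theorem~\cite{BD2}.

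The new boundary is a circle bundle. Its base is obtained by cutting the two bases
along $a$ and $a'$ and gluing them to each other. So its genus is $g+g'-1$, and the
Euler numbers add. Both new manifolds are simply connected, by van Kampen's
theorem. A parallel copy of $T'$, just outside the collar, makes them a marked pair.

Put $M=U\cup V$, $M'=U'\cup V'$ and $M''=(U\natural U')\cup(V\natural V')$. Slitting $M$
open along $T\x[-1,1]$ gives the complement $M^o$ of a neighbourhood of $T$. So $M''$
is the connected sum of $M$ and $M'$ along $T$. The manifold $M^o$ is the union of $U$
and $V$ along a connected set, so it is simply connected. In particular $T$ is odd
in $M$, and likewise in $M'$.

The $(-1)$-discs join to form two $(-2)$-spheres $S_1,S_2$ in the interior of
$U\natural U'$. They are dual to the two rim tori $R_1,R_2$ of $T$, and $R_l$ meets
$S_l$ transversely in one point. A class of $M$ orthogonal to $T$ has a
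representative in $M^o$, unique up to these rim tori. We regard it as a class of
$M''$ by choosing the representative orthogonal to $S_1$ and $S_2$. We do the same
for $M'$. A vertical torus away from the collar is sent to itself, since it lies in
$\bd(U\natural U')$ and so misses the spheres.

\begin{prop}
\label{prop:sum}
If $M$ and $M'$ are of simple type, so is $M''$, and
$$P_{M''}=\pm P_M\,P_{M'}\sinh^2T.$$
\end{prop}

\begin{proof}
All three manifolds have $b_1=0$ and $b^+>1$, as in the proof of Lemma~\ref{lem:P}. By
Theorem~\ref{thm:KM}, $M''$ is of simple type and its basic classes vanish on $S_1$
and $S_2$. The classes on the right hand side vanish on these spheres by
construction. Since $H_2(M'')=\cH\oplus\langle S_1,S_2\rangle$, it is enough to compare
the two sides on $\cH$. If $b^+(M)$ and $b^+(M')$ are odd, this is
Theorem~\ref{thm:old}.

If $b^+(M)$, say, is even, then so is $b^+(M^o\cup E^o)=b^+(M)+2$. Then $P_M=0$, and
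$P_{M''}=0$ by Lemma~\ref{lem:T3}.
\end{proof}

For $n\ne0$ we need a marked pair of genus one to carry the Euler number. Let
$\tau$ and $\rho$ be the right-handed Dehn twists of $T=S^1\x a$ along its two
factors, so that $(\tau\rho)^6=1$. Consider the elliptic Lefschetz fibrations over
the disc given by the words
$$\tau^{|n|}(\tau\rho)^6\qquad\text{and}\qquad\bigl(\rho(\tau\rho)^5\bigr)^{|n|}.$$
Their boundaries have monodromy $\tau^{\pm|n|}$, so they are the circle bundles over
the torus with Euler numbers $n$ and $-n$, in some order. In each fibration both
factors of $T$ are vanishing cycles. So both are simply connected and contain the
required discs. In the appropriate order they form a marked pair $(U_0,V_0)$ of
Euler number $n$. Their union has $12(|n|+1)$ singular fibres. Hence it is
$E(|n|+1)$~\cite[Chapter 8]{GS}, and
\begin{equation}
\label{eq:euler}
P_{U_0\cup V_0}=\pm\sinh^{|n|-1}T.
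\end{equation}

\section{The case $g=2$}
\label{sec:g=2}

Let $F$ be a surface of genus $2$, with disjoint curves $a,b$ whose complement is a
sphere $\Pi$ with four holes. Let $s\subset\Pi$ separate the two holes coming from $a$
from the two coming from $b$. Let $c\subset\Pi$ be a curve which meets $s$ twice and
has one hole of each kind on either side. Let $s'$ be the image of $s$ under the
Dehn twist along $c$. Then $s'$ separates the holes in the same way as $s$, and
meets $s$ minimally in four points. Put $T=S^1\x a$ and $T_b=S^1\x b$.

We use three blocks with boundary $S^1\x F$.
\begin{itemize}
\item The K3 surface is a double plane branched along a sextic. A generic pencil of
lines gives a Lefschetz fibration of genus $2$ on its blow-up at two points, and
the exceptional spheres $E_1,E_2$ are sections. Let $B$ be the complement of a
neighbourhood of a regular fibre. It is simply connected, and the vanishing cycles
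span the first homology of the fibre. We identify the fibre with $F$ so that $a$ is
a vanishing cycle. This is the cap used in~\cite{M2}. It has $\chi=28$ and
$\sigma=-18$.

\item Let $N_s$ be $F\x[0,1]$ with a $2$-handle attached along $s\x\{1\}$. Its boundary
consists of $F$ and two tori. Form $C_s$ by attaching a copy of $E^o$ to each of the
two $3$-tori in $\bd(S^1\x N_s)$. We send $S^1$ to the meridian, the tori to fibres,
and $a$ to a vanishing cycle. Equivalently, $C_s$ is two copies of $E^o$ glued along
$S^1\x D^2$, or the complement of the connected sum of two fibres in $E(1)\#E(1)$. It
is simply connected, with $\chi=24$ and $\sigma=-16$.

\item Let $C_{s'}$ be $C_s$ with its boundary identification changed by the Dehn
twist along $c$. It is built in the same way from $N_{s'}$.
\end{itemize}
The blocks $C_s$ and $C_{s'}$ are halves of link surgery manifolds of Fintushel and
Stern~\cite{FS}.

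Any block can be used on the right, by conjugating the $S^1$ factor of its
boundary. In each block a punctured section and a thimble give the two
$(-1)$-discs. So any two blocks form a marked pair.

\begin{prop}
\label{prop:blocks}
The union of any two blocks is of simple type, and:
\begin{enumerate}
\item[(a)] $P_{B\cup B}=\pm4\sinh K$, for a class $K$ with $K\cdot F=2$.
\item[(b)] $P=0$ for the union of $B$ with $C_s$ or $C_{s'}$, in either order.
\item[(c)] $P=0$ for $C_s\cup C_s$ and $C_{s'}\cup C_{s'}$.
\item[(d)] $P=\pm\sinh T\,\sinh T_b$ for $C_s\cup C_{s'}$ and $C_{s'}\cup C_s$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) This computation appears in~\cite{M1,M2}. Doubling four suitable thimbles gives
$(-2)$-spheres which span a complement to $\cH$. Each meets some vertical torus
once. So $B\cup B$ is of simple type, and its basic classes are determined by their
restrictions to $\cH$. The blown-up K3 surface has $P=\pm\cosh E_1\cosh E_2$. By
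Theorem~\ref{thm:old} there are exactly two basic classes, with values $\pm2$ on $F$
and coefficients of absolute value $32/16=2$. The series is odd because $b^+=9$.

(b) These manifolds have $\chi=52$ and $\sigma=-34$, so $b^+=8$ is even.

(c) The cores of the two $2$-handles form a sphere in the double of $N_s$. It has
square zero in $C_s\cup C_s$. Take an arc in the double which crosses this sphere
once and joins two boundary tori. Its product with $S^1$, capped with punctured
sections in two copies of $E^o$, is a sphere meeting the first one transversely in
one point. So $C_s\cup C_s$ has an $S^2$-bundle over $S^2$ as a connected summand. As
$b^+=7$, the invariants vanish by Donaldson's connected sum theorem~\cite{DK}. The
same argument applies to $s'$.

(d) The manifold is $S^1\x W$ with four copies of $E^o$ attached, where
$W=N_s\cup_FN_{s'}$. We first describe $W$. A copy of $\Pi\x[0,1]$ with a $2$-handle
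along $s$ is the exterior of a rational tangle, and the holes of $\Pi$ are its
meridians. The same holds for $s'$. Since $s$ and $s'$ meet minimally in four points,
the two tangles form the two-bridge link of determinant $2$, which is the Hopf
link. Its exterior is $T^2\x[0,1]$, and its meridians $a,b$ are a basis of
$H_1(T^2;\Z)$.

To recover $W$ we put back the thickened annuli around $a$ and $b$. The first is the
product of $a$ with a square. It is attached along two disjoint meridional annuli
in one boundary torus, and replaces that torus by two. Together with a collar of
the torus, it forms $a\x\Omega$, where $\Omega$ is a pair of pants. The same holds
for $b$. Hence
$$W=(a\x\Omega)\cup_{T^2}(b\x\Omega).$$

So our manifold splits along a $3$-torus as $Z_a\cup Z_b$. Here $Z_a$ is $T\x\Omega$
with two copies of $E^o$ attached, and $Z_b$ is obtained in the same way from
$T_b\x\Omega$. The gluing maps for $E^o$ do not matter. Thus $Z_a$ and $Z_b$ are fibre
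complements in $E(2)$, with fibres $T$ and $T_b$. In particular they are simply
connected, and $Z_a\cup E^o$ and $E^o\cup Z_b$ are copies of $E(3)$ with these fibres.
Lemma~\ref{lem:T3} gives the result.
\end{proof}

\begin{rem}
The manifold in (d) is a connected sum along a surface of genus $2$, and its basic
classes vanish on that surface. Its summands have $b^+=2$. So the convention that
$b^+-b_1$ is odd is essential in~\cite[Theorem 10, Corollary 11]{M2}.
\end{rem}

\section{Proof of main Theorem}
\label{sec:main}

We first check the two cases of (O) listed in section~\ref{sec:results}. In the
first, choose classes $w_i$ on $\bar X_i$ with $m_i=w_i\cdot\Sg_i$ odd. Then $m_2w_1$ and
$m_1w_2$ have the same restriction to $Y$, so they glue to a class which is odd on
$\Sg$.

In the second, $H_1(X_i;\Z)$ is finite and its $2$-primary part is cyclic. This is
because its quotient by the meridian is $H_1(\bar X_i;\Z)$. Let $L$ be the kernel of
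$$H_1(Y;\Z)\to H_1(X_1;\Z)\oplus H_1(X_2;\Z).$$
The $2$-primary part of $H_1(Y;\Z)/L$ is generated by two elements, so it cannot
map onto $H_1(\Sg;\Z/2)=(\Z/2)^{2g}$. Hence some $\omega\in L$ is non-zero in
$H_1(\Sg;\Z/2)$. It bounds on both sides, and the resulting class $w$ is odd on a
vertical torus.

Now we construct the caps. To each letter we assign a marked pair:
$$\pm\mapsto(B,B),\qquad s\mapsto(C_s,C_{s'}),\qquad s'\mapsto(C_{s'},C_s).$$
Let $(U_I,V_I)$ be the result of applying $\natural$ successively to the pairs of
$I_1,\dots,I_{g-1}$, and then to $(U_0,V_0)$ if $n\ne0$. Its boundary does not depend on
$I$. It is a circle bundle of Euler number $n$ over a surface of genus $g$, and we fix
a bundle identification of it with $Y$.

The marked tori of the blocks are all homologous, and $T$ denotes any of them. Let
$T_j$ be the torus $T_b$ of the $j$-th block. In each cap, let $F_j$ be $\mathrm{pt}\x F$
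pushed into the interior of the $j$-th block, and label it by $2\e_j$. If $I_j=\pm$,
let $K_j$ be the class $K$ of Proposition~\ref{prop:blocks}(a) for that block,
transferred to $U_I\cup V_I$ as in section~\ref{sec:g=1}.

\begin{prop}
\label{prop:gram}
Every $U_I\cup V_J$ is of simple type. We have $P^\flat_{U_I\cup V_J}=0$ for $I\ne J$, and
$P^\flat_{U_I\cup V_I}=\pm\Delta_I\ne0$.
\end{prop}

\begin{proof}
Let $M_j$ be the union of the $j$-th blocks of $U_I$ and $V_J$. By
Propositions~\ref{prop:sum} and~\ref{prop:blocks} and equation~\eqref{eq:euler},
$U_I\cup V_J$ is of simple type and
\begin{equation}
\label{eq:product}
P_{U_I\cup V_J}=\pm(\sinh T)^{2g-4+m}\prod_{j=1}^{g-1}P_{M_j}.
\end{equation}
By Proposition~\ref{prop:blocks}(b) and (c), this vanishes unless, for each $j$,
either $I_j,J_j\in\{+,-\}$ or $I_j=J_j\in\{s,s'\}$.

Each of the two surfaces $F_j$ is orthogonal to $T$, to all the $T_l$, and to the
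classes transferred from $M_l$ for $l\ne j$. If $I_j=J_j\in\{s,s'\}$, the labels of these
two surfaces therefore impose no condition, and $P_{M_j}=\pm\sinh T\sinh T_j$. If
$I_j,J_j\in\{+,-\}$, then $P_{M_j}=\pm2(e^{K_j}-e^{-K_j})$, and $K_j$ takes the value $2$ on
both surfaces. The two labels then select nothing when $I_j\ne J_j$, and select
$\pm2e^{\e_jK_j}$ when $I_j=J_j$.

Finally $\Delta_I\ne0$, because $H_2(Y)$ injects into $H_2(U_I\cup V_I)$ and so $T$ and
the $T_j$ are non-zero there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Represent the class $w$ of (O) by a cycle meeting $Y$ in a loop $\omega$. This loop is
odd. It bounds integral chains in the caps, since they are simply connected. All the
pieces have $b_1=0$; for $X_i$ this holds because $b_1(\bar X_i)=0$ and $\Sg_i$ is not
torsion.

Choose any coherent orientations on $X_1$, $X_2$ and the $U_I$. On $V_I$ choose the one
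for which the sign in Proposition~\ref{prop:gram} is $+$. Give all the unions the
induced homology orientations. By Proposition~\ref{prop:gram}, the hypotheses of
Lemma~\ref{lem:P} hold, and its conclusion is the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:levels}]
In each cap, $\Sg$ is homologous to $\sum F_j$ up to vertical tori, and basic classes
vanish on vertical tori. Replace $D_1$ by $D_1+r\Sg$ in~\eqref{eq:main}. The term
indexed by $I$ is multiplied by $e^{2r\sum\e_j}$, and we compare coefficients of
$e^{2rk}$. The number of words with $\sum\e_j=k$ is the coefficient of $y^k$ in
$(y+2+y^{-1})^{g-1}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ex}]
Take $n=0$ and $\bar X=U_I\cup(\Sg\x D^2)$. This manifold is simply connected. The
meridian bounds a disc in $U_I$, so $\Sg$ is primitive. Since $g\ge3$, there are at
least two blocks, and two thimbles bounded by $a$ join to give a $(-2)$-sphere. Take
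the vertical torus over a curve of $F$ meeting $a$ once, and push it into the first
block. It meets this sphere once, so $\bar X$ is of simple type.

(a) Take $I=(+,\dots,+)$. Then $V_I\cong U_I$, and $X=U_I\cup V_I$ is a connected sum of
two copies of $\bar X$ along $\Sg$. It is also a connected sum of $g-1$ copies of
$B\cup B$ along tori. Additivity gives $\sigma(\bar X)=-18(g-1)$ and
$\chi(\bar X)=26(g-1)$, so $b^+(\bar X)=4g-5$. By~\eqref{eq:product},
\begin{equation}
\label{eq:ex}
P_X=\pm(\sinh T)^{2g-4}\prod_{j=1}^{g-1}4\sinh K_j.
\end{equation}
The classes $T,K_1,\dots,K_{g-1}$ are linearly independent, as one sees by pairing with
the $F_j$. So no terms cancel. As $T\cdot\Sg=0$ and $K_j\cdot\Sg=2$, the claim follows.

(b) Take $I=(s,\dots,s)$ and $J=(s',\dots,s')$. The same count gives
$\sigma(\bar X)=-16(g-1)$, $\chi(\bar X)=22(g-1)$ and $b^+(\bar X)=3g-4$. The curve $c$ is
disjoint from $a$. So $V_I$ and $V_J$ are both copies of $U_I$, with boundary
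identifications which differ by a diffeomorphism of $\Sg$. Thus $U_I\cup V_I$ and
$U_I\cup V_J$ are both connected sums of two copies of $\bar X$ along $\Sg$.
By~\eqref{eq:product}, the first has series $\pm\Delta_I\ne0$ and the second has series
zero.
\end{proof}

\section{The sums of coefficients}
\label{sec:moment}

We now prove Theorem~\ref{thm:moment}. Here it is convenient to use the
$\Z/4$-graded form of Theorem~\ref{thm:FF}, in which the pairing computes
$D^{(w,\Sg)}=D^w+D^{w+\Sg}$~\cite[\S3]{M5}.

For $|l|\le g-1$, put $\lambda_l=2l$ if $l$ is odd and $\lambda_l=2il$ if $l$ is even. Let
$\chi_l:\A(\Sg)\to\C$ be the character with
$$\chi_l(\Sg)=\lambda_l,\qquad\chi_l(x)=2(-1)^{l+1},\qquad\chi_l(H_1(\Sg))=0.$$
We use two results of Mu\~noz.
\begin{enumerate}
\item[(i)] \cite[Proposition 3, Remark 4]{M3}. Let $M$ be $\bar X_1$, $\bar X_2$ or $X$, and
let $\DD_l(\alpha)$ be the part of $\DD^w_M(e^\alpha)$ with $K\cdot\Sg=2l$. Then
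$$D_M^{(w,\Sg)}(e^\alpha)=\sum_{l\text{ odd}}\DD_l(\alpha)
+i^{-d_0}\sum_{l\text{ even}}\DD_l(i\alpha).$$
Inserting $x^r\Sg^d$ multiplies the term indexed by $l$ by
$\chi_l(x)^r(\lambda_l+(-1)^{l+1}\alpha\cdot\Sg)^d$.

\item[(ii)] \cite{M4}, \cite[\S4]{M5}. The relative invariants of $\Sg\x D^2$ give a
surjective ring map $\A(\Sg)\to HF_g$. The pairing on $HF_g$ is non-degenerate, and
multiplication is self-adjoint up to sign. There is a decomposition
$$HF_g=\bigoplus_r\Lambda_0^rH_1(\Sg)\otimes\mathcal R_{g-r},$$
where $\Lambda^r_0$ is the primitive part and $\mathcal R_h$ is the part of $HF_h$
invariant under the mapping class group. The joint eigenvalues of $(\Sg,x)$ on
$\mathcal R_h$ are $(\chi_l(\Sg),\chi_l(x))$, for all $|l|\le h-1$.
\end{enumerate}

We may suppose that $\kappa_0\cdot\Sg=2k$ with $|k|\le g-2$. Let $p$ be a polynomial with
$p(\lambda_k)=1$ and $p(\lambda_l)=0$ for $l\ne k$. Let $D=D_1+D_2$ be an integral class
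such that $\delta=\bd D_1$ has non-zero image in $H_1(\Sg)$. Write $\psi\in HF_g$ for the
class of that image. The operator $\mu(\delta)$ is multiplication by $\psi$.

\begin{lem}
\label{lem:div}
For every $y\in\operatorname{Sym}^*H_2(X_1)$, the class $\phi(X_1,p(\Sg)y)$ is divisible
by $t$ modulo torsion in $HFF(Y,\delta)$. The same holds for $X_2$.
\end{lem}

\begin{proof}
Let $\phi_0\in HF_g$ be the reduction of this class modulo $t$. Applying (i) to
$\bar X_1$ gives a constant $C$ with $\langle\phi_0,u\rangle=C\chi_k(u)$ for all
$u\in HF_g$.

We claim that $\chi_k$ vanishes on $\ker\psi$. Let $e_k\in HF_g$ be the idempotent of
the generalised eigenspace of $\chi_k$. By (ii), that eigenvalue occurs in
$\psi\otimes\mathcal R_{g-1}$, since $|k|\le g-2$. So $\psi e_k\ne0$. If $\chi_k(u)\ne0$,
then $ue_k$ is invertible in the local ring $e_kHF_g$, and hence $\psi u\ne0$. This
proves the claim.

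So $\phi_0$ is orthogonal to $\ker\psi$, and therefore lies in the image of $\psi$. Let
$\Phi$ be a cycle representing $\phi(X_1,p(\Sg)y)$. There are Floer chains $u,v$ with
$\bd_0u=0$ and $\Phi\equiv\bd_1u+\bd_0v\pmod t$. Then $t^{-1}\bd u$ is a cycle whose
class is killed by $t$, and
$$\Phi-t^{-1}\bd u-\bd v=t\Phi'$$
for a chain $\Phi'$. The complex is free over $\C[[t]]$, so $\Phi'$ is a cycle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moment}]
The pairing takes values in $\C[[t]]$, so it vanishes on torsion. Let $\alpha$ lie in
the image of $H_2(X_1)\oplus H_2(X_2)$. Lemma~\ref{lem:div}, applied to both sides,
gives
$$D_X^{(w,\Sg)}\bigl(p(\Sg)^2e^{\alpha+tD}\bigr)\equiv0\pmod{t^2}.$$
By Theorem~\ref{thm:main}, $X$ is of simple type, so we can expand the left hand side
by (i). Since $\alpha\cdot\Sg=0$, the term indexed by $l$ carries the factor
$p(\lambda_l\pm tD\cdot\Sg)^2$. This factor is divisible by $t^2$ for $l\ne k$, and is a
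unit for $l=k$. Dividing by it and by the Gaussian factor, we get
$$\sum_{\kappa\cdot\Sg=2k}c_\kappa\,e^{\kappa\cdot\alpha}\,(1+t\,\kappa\cdot D)=0.$$
Distinct exponential functions of $\alpha$ are linearly independent. So
$\sum c_\kappa=0$ and $\sum c_\kappa\,\kappa\cdot D=0$, where the sums run over the
classes agreeing with $\kappa_0$. The classes $D$ that we have allowed span $H_2(X)$,
and both identities follow.

For the last statement take $g=3$ in~\eqref{eq:ex}, and $\kappa_0=K_1-K_2$. The basic
classes agreeing with $\kappa_0$ are $\kappa_0-2T$, $\kappa_0$ and $\kappa_0+2T$. The torus
$T$ bounds in $\bar X$, so $w\cdot T=0$ and their coefficients are $\pm(1,-2,1)$. Hence
$\sum c_\kappa\,\kappa\otimes\kappa=\pm8\,T\otimes T\ne0$.
\end{proof}

\end{document}
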